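# A short proof of the Enikeeva–Harchaoui detection boundary for sparse change-points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the upper and lower bounds of Enikeeva and Harchaoui for detecting a sparse change in the mean of a Gaussian sequence. We keep their test statistics and match or improve all their constants. The main step is one application of Doob's inequality to a suitable power of the chi-square statistic. It controls all change locations at once, with no time grid, peeling or Brownian embedding. One product prior gives both lower bounds. We also show that the adaptive theorem is false with the thresholds printed in the preprint, and prove it after enforcing the threshold condition that its original proof assumes.

## 1. The theorem

We observe
$$X_i=\theta+\Delta\,\mathbf 1\{i>\tau\}+\xi_i,\qquad i=1,\dots,n,$$
where the $\xi_i$ are independent $\mathcal N(0,I_d)$ vectors and $\theta\in\mathbb R^d$ is unknown. The null hypothesis is $\Delta=0$. A *change* is a pair $(\tau,\Delta)$ with $\Delta\ne0$ and with $\tau$ in a given set $I\subseteq\{1,\dots,n-1\}$. Its *sparsity* $\|\Delta\|_0$ is the number of nonzero coordinates of $\Delta$. Its *energy* is
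$$\rho^2=w_\tau\|\Delta\|^2,\qquad w_s=s(n-s)/n .$$
The *risk* of a test against a class of changes is the sum of its worst-case type I and type II errors, where the worst case is also taken over $\theta$. A test is *consistent* if its risk tends to $0$.

For $1\le s<n$ and $m\subseteq[d]=\{1,\dots,d\}$, put
$$Z(s)=w_s^{-1/2}\sum_{i\le s}(X_i-\bar X),\qquad Y_m(s)=\sum_{j\in m}\bigl(Z_j(s)^2-1\bigr),$$
where $\bar X$ is the sample mean. For $t>0$ define
$$\psi_k(t)=\mathbf 1\{Y_m(s)>t\text{ for some }s\in I\text{ and some }m\text{ with }|m|=k\}.$$
The *linear test* of [1] with threshold $H$ is $\psi_d(H\sqrt{2d})$. The *scan test* of [1] of size $k$ with threshold $T_k$ is $\psi_k(t_k)$, where $t_k=T_k\sqrt{2k}$.

All limits are as $d\to\infty$, and $n,p,\tau,I,H$ may depend on $d$. Set $\kappa_0=2/(1-\log2)=6.51\ldots$

**Theorem.** Fix $\varepsilon>0$.

**(a) Known location and sparsity.** Let $I=\{\tau\}$, $1\le p=o(d)$ and $H\to\infty$. Fix $\kappa>2$ and $\delta>0$, and put $t_p=\kappa\log\bigl[(1+\delta)\binom dp\bigr]$. Then $\psi_d(H\sqrt{2d})\vee\psi_p(t_p)$ is consistent against the changes with $\|\Delta\|_0\le p$ and
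$$\rho^2\ge(1+\varepsilon)\min\bigl\{H\sqrt{2d},\ \kappa p\log(d/p)\bigr\}.$$

**(b) Unknown location and sparsity.** Let $n\to\infty$ with $\log\log n=o(d)$. Fix $c>\sqrt2$ and $\kappa\ge\kappa_0$. Let $H\ge c\sqrt{\log\log n}$ and
$$t_k=\max\Bigl\{k,\ \kappa\log\Bigl[\binom dk|I|\,d\,k^2\Bigr]\Bigr\},\qquad 1\le k\le d. \tag{1}$$
Then $\psi_d(H\sqrt{2d})\vee\max_k\psi_k(t_k)$ is consistent against the changes with
$$\rho^2\ge(1+\varepsilon)\min\Bigl\{H\sqrt{2d},\ \min_{k\ge\|\Delta\|_0}t_k\Bigr\}.$$

**(c) Lower bound.** Let $p\asymp d^{1-\beta}$, and let $R=R(d)>0$ satisfy one of the following:

- $0\le\beta\le\frac12$ and $R^2=o(\sqrt d)$;
- $\frac12<\beta<1$ and $\displaystyle\limsup\frac{R^2}{p\log(d/p)}<2-\frac1\beta$.

Suppose a class contains all changes of sparsity $p$ and energy $R^2$ at some location $\tau$. Then the infimum, over all tests, of the risk against this class tends to $1$.

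### How this gives Theorems 1–4 of [1]

Theorem numbers refer to the arXiv preprint. There $\kappa\ge6.6$, and the alternatives satisfy $\|\Delta\|\ge r$. In our notation this is $\rho^2\ge R^2$, where $R^2=r^2w_\tau$. The standing assumptions are:

- (A1) $n\to\infty$;
- (A2) $p\to\infty$ and $d/p\to\infty$;
- (A3) $\log(nd)=o(p\log(d/p))$.

We use throughout the bounds
$$k\log(d/k)\le\log\tbinom dk\le k\log(ed/k).\tag{2}$$

*Theorem 1* concerns exactly the test in (a). Its condition $\limsup H\sqrt{2d}/R^2<\sqrt2-1$ gives the first branch of our minimum. Its condition $\liminf R^2/(p\log(d/p))>\kappa$ gives the second. Either suffices alone, and its restriction $H^2\ge(\kappa/2)\log d$ is not needed. In particular, whenever $R^2/\sqrt d\to\infty$ one may take $H=R^2/(2\sqrt{2d})$.

*Theorems 2 and 4* are (c), applied to the classes with known and with unknown $(\tau,p)$.

*Theorem 3* assumes (A1)–(A3) and
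$$c_0\sqrt{\log(d\log n)}\le H\le(\sqrt2-1-c_1)\min_{\tau\in I}R^2/\sqrt{2d},\qquad c_0>\sqrt\kappa,\quad c_1>0 .$$
Assumption (A3) implies $\log n=o(d)$, and the left inequality implies our condition on $H$. The right inequality gives the first branch in (b), for all sparsities.

Theorem 3 also has a scan condition, $\liminf\min_{\tau,p}R^2/(p\log(d/p))>\kappa$. It suffices even with no upper restriction on $H$, under either of its readings:

- If $r$ depends on $p$, then (A2), (A3) and (2) give $t_p\sim\kappa p\log(d/p)$. So the second branch applies to the sparsities satisfying (A2)–(A3).
- If one $r$ serves all $p$, the choice $p=\lfloor d/e\rfloor$ gives $R^2\ge2d=2t_d$ for large $d$. So the second branch applies to all sparsities.

The only alteration to the test is the maximum with $k$ in (1). The proof in [1] asserts and uses $t_k\ge k$, but the printed thresholds violate this for $k$ near $d$. Section 5 shows that the printed statement is false for this reason.

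## 2. Previous work and what is new

Sparse detection in a single Gaussian vector was studied by Ingster and Suslina [4], Baraud [5], and Collier, Comminges and Tsybakov [6]. The change-point bounds above are due to Enikeeva and Harchaoui [1].

Liu, Gao and Samworth [2] later found the exact minimax order of the energy when the location is unknown. With $\ell=\log\log(8n)$, it is $\sqrt{d\ell}$ if $p\ge\sqrt{d\ell}$, and $p\log(ed\ell/p^2)\vee\ell$ otherwise. They also found the sharp dense constant, and the sparse constant up to a factor of $2$ in energy. Pilliat, Carpentier and Verzelen [3] treat multiple changes.

The rate-optimal test in [2] uses different, thresholded statistics on a dyadic time grid. A union bound over such a grid is a quick route to the dense rate. It needs an approximation step between grid points, which costs a constant factor unless the grid is refined. It also does not control the maximum over all $s$ that defines the tests of [1].

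What is new here is the proof, together with the correction in Section 5. We claim no new minimax rate.

| Step | Proof in [1] | Proof here |
|---|---|---|
| Maximum over locations | Brownian embedding, time change, geometric blocks of tuned ratio, reflection bound, two tail regimes | Doob's inequality, once |
| Power | Noncentral Laplace transform | Chebyshev's inequality |
| Likelihood ratio | Inverse of the covariance matrix of $Z(1),\dots,Z(n-1)$ | A choice of $\theta$ |
| Second moment | Two priors, hypergeometric overlaps, Hoeffding's comparison theorem | One product prior, computed exactly |

The ingredients are classical. The submartingale step is a form of the Hájek–Rényi inequality due to Chow [7] and Birnbaum and Marshall [8]. The comparison of moments with the Chernoff bound appears in [9]. Our point is to combine the two, choosing the power so that the maximum over all locations keeps the *exact* Chernoff exponent. The second-moment method is that of [4, 5]. The independent-blocks prior comes from sparse estimation; see [10], and [11] for its signed form.

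Besides the inequalities of Markov, Chebyshev, Jensen and Cauchy–Schwarz, we use only Doob's inequality: a nonnegative submartingale $M_1,\dots,M_N$ satisfies $\mathbf P(\max_sM_s\ge1)\le\mathbf EM_N$.

## 3. Three inequalities

Define
$$J_k(t)=\frac t2-\frac k2\log\Bigl(1+\frac tk\Bigr)=\int_0^t\frac{v\,dv}{2(k+v)},\qquad q=\frac{t^2}{2(k+t)}.$$
The integrand is increasing, concave and zero at the origin. Hence
$$q/2\le J_k(t)\le q.\tag{3}$$
Also, $J_k(t)/t$ is an increasing function of $t/k$, and
$$J_k(t)\ge t/\kappa_0\ \text{ if }t\ge k,\qquad J_k(t)\sim t/2\ \text{ if }t/k\to\infty.\tag{4}$$

**Lemma 1 (level).** If $J=J_k(t)\ge1$, then under the null hypothesis
$$\mathbf P(\psi_k(t)=1)\le\binom dk\min\{|I|,\ 1+4J\log n\}\,e^{-J}.$$

*Proof.* By a union bound it suffices to treat one set $m$ of size $k$. Write $Y_s=Y_m(s)$ and
$$V_s=(Y_s^+/t)^q,$$
so that $Y_s>t$ exactly when $V_s>1$. Put $\lambda=q/t<\frac12$. Since $y^+\le e^{y-1}$ and $Y_s+k\sim\chi^2_k$,
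$$\mathbf EV_s\le\mathbf Ee^{\lambda(Y_s-t)}=e^{-\lambda(k+t)}(1-2\lambda)^{-k/2}=e^{-J}.$$
Markov's inequality and a union bound over $I$ give the bound $|I|e^{-J}$.

For the other bound, put $u_s=s/(n-s)$ and $a_s=u_s/u_{s+1}<1$. The coordinates of $Z$ are independent centred Gaussian processes, and for $i\le s$,
$$\operatorname{Cov}(Z_j(i),Z_j(s))=\frac{i(n-s)}{n\sqrt{w_iw_s}}=\sqrt{u_i/u_s}.$$
So $Z(s+1)-\sqrt{a_s}\,Z(s)$ has covariance $(1-a_s)I_d$ and is uncorrelated with $Z(1),\dots,Z(s)$. It is therefore independent of the $\sigma$-field $\mathcal F_s$ that they generate. This gives
$$\mathbf E[Y_{s+1}\mid\mathcal F_s]=a_sY_s .$$
Since $q\ge J\ge1$, the map $y\mapsto(y^+)^q$ is convex. By Jensen's inequality,
$$\mathbf E[V_{s+1}\mid\mathcal F_s]\ge a_s^qV_s\ge V_s-q\log(1/a_s)\,V_s .$$
Thus
$$M_s=V_s+q\sum_{i<s}\log(1/a_i)\,V_i$$
is a submartingale with $M_s\ge V_s\ge0$. Apply Doob's inequality. The logarithms telescope, so
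$$\mathbf P\Bigl(\max_{s<n}V_s>1\Bigr)\le\mathbf EM_{n-1}\le\Bigl(1+q\log\frac{u_{n-1}}{u_1}\Bigr)e^{-J}.$$
Finally, $u_{n-1}/u_1=(n-1)^2$ and $q\le2J$. ∎

**Lemma 2 (power).** Under a change with $\|\Delta\|_0\le k$ and $\rho^2\ge(1+\varepsilon)t$,
$$\mathbf P(\psi_k(t)=0)\le2(1+1/\varepsilon)^2/J_k(t).$$

*Proof.* Take a set $m$ of size $k$ containing the support of $\Delta$. Since $Z(\tau)\sim\mathcal N(-\sqrt{w_\tau}\,\Delta,I_d)$, the variable $Y_m(\tau)$ has mean $\rho^2$ and variance $2k+4\rho^2$. We have $\rho^2-t\ge\rho^2/(1+1/\varepsilon)$ and $\rho^2\ge t$. By Chebyshev's inequality,
$$\mathbf P(Y_m(\tau)\le t)\le(1+1/\varepsilon)^2\,\frac{2k+4\rho^2}{\rho^4}\le(1+1/\varepsilon)^2\,\frac{4(k+t)}{t^2}=\frac{2(1+1/\varepsilon)^2}{q}.$$
Now use (3). ∎

**Lemma 3 (lower bound).** Against the changes at $\tau$ of sparsity $p$ and energy $R^2$, every test has risk at least
$$1-\tfrac12\sqrt{e^B-1},\qquad B=\frac{2p^2}{d}\Bigl(\cosh\frac{R^2}{p}-1\Bigr).$$

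*Proof.* Write $Z(\tau)=\sum_ig_iX_i$, where $g_i=w_\tau^{-1/2}(\mathbf 1\{i\le\tau\}-\tau/n)$ and $\sum_ig_i^2=1$. For $v\in\mathbb R^d$, the means $\mathbf EX_i=g_iv$ describe a change at $\tau$ with $\theta=g_1v$ and $\Delta=-v/\sqrt{w_\tau}$. It has sparsity $\|v\|_0$ and energy $\|v\|^2$. Let $\mathbf P_0$ be the null law with $\theta=0$. The likelihood ratio of this change with respect to $\mathbf P_0$ is
$$\exp\bigl(\langle v,Z(\tau)\rangle-\|v\|^2/2\bigr).$$

Put $a=R/\sqrt p$. Fix $p$ disjoint blocks $D_1,\dots,D_p\subseteq[d]$, each of size $b=\lfloor d/p\rfloor\ge d/(2p)$. Independently in each block, choose one coordinate of $v$ uniformly and set it to $\pm a$ with a fair sign. Set all other coordinates to $0$. Then $\|v\|_0=p$ and $\|v\|^2=R^2$. The averaged likelihood ratio is
$$L=\prod_{i=1}^p\Bigl(\frac1b\sum_{j\in D_i}U_j\Bigr),\qquad U_j=e^{-a^2/2}\cosh\bigl(aZ_j(\tau)\bigr).$$
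Under $\mathbf P_0$ the $U_j$ are independent, with mean $1$ and second moment $e^{-a^2}(1+e^{2a^2})/2=\cosh(a^2)$. Therefore
$$\mathbf E_0L^2=\Bigl(1+\frac{\cosh(a^2)-1}{b}\Bigr)^p\le e^B .$$
The risk of any test $\psi$ with values in $[0,1]$ is at least
$$\mathbf E_0[\psi+(1-\psi)L]\ge\mathbf E_0\min(1,L)=1-\tfrac12\mathbf E_0|L-1|\ge1-\tfrac12\sqrt{\mathbf E_0L^2-1}.\qquad∎$$

## 4. Proof of the theorem

In (a) and (b), the level of the combined test is at most the sum of the levels of its components. Its type II error is at most that of any one component. For the linear component, (3) gives
$$J_d(H\sqrt{2d})\ge\frac{H^2}{2\bigl(1+H\sqrt{2/d}\,\bigr)},\tag{5}$$
and the right side is increasing in $H$.

**(a)** By (5), $J_d(H\sqrt{2d})\to\infty$. By (2), $t_p\sim\kappa p\log(d/p)$, so $t_p/p\to\infty$. Then (4) gives
$$J_p(t_p)\sim\frac\kappa2\log\binom dp\to\infty .$$
Since $\kappa>2$ and $|I|=1$, both levels tend to $0$ by Lemma 1. The type II error tends to $0$ uniformly by Lemma 2, applied with $\varepsilon/2$.

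**(b)** Since $t_k\ge k$ and $\kappa\ge\kappa_0$, (4) gives
$$J_k(t_k)\ge\log\Bigl[\binom dk|I|\,d\,k^2\Bigr]\ge\log d .$$
By Lemma 1, the scan levels sum to at most $\sum_k1/(dk^2)\le2/d$.

Let $J=J_d(H\sqrt{2d})$. Since $c^2>2$ and $\log\log n=o(d)$, (5) gives $J\ge(1+\eta)\log\log n$ for some fixed $\eta>0$ and all large $d$. Thus $J\to\infty$ and $\log n\le e^{J/(1+\eta)}$. By Lemma 1, the linear level is at most $5Je^{-\eta J/(1+\eta)}\to0$.

All these exponents tend to infinity, uniformly in $k$. So the type II error tends to $0$ uniformly by Lemma 2.

**(c)** The test $\psi=0$ has risk $1$, so by Lemma 3 it suffices to show that $B\to0$.

If $\beta\le\frac12$, then $R^2/p\to0$, and hence $B\sim R^4/d\to0$.

If $\beta>\frac12$, then $\log(d/p)=\beta\log d+O(1)$. So $R^2/p\le(2\beta-1-\eta)\log d$ for some $\eta>0$ and all large $d$. Hence $B\le(2p^2/d)\,e^{R^2/p}=O(d^{-\eta})$. ∎

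The proof is now complete. The remaining two sections are complements.

## 5. The printed thresholds in Theorem 3 of [1]

The preprint uses
$$t_k^\circ=\kappa\log\Bigl[\binom dk|I|\,d\,k^2\Bigr]$$
in place of (1). For $k\le d/2$ we have $\binom dk\ge2^k$, so $t_k^\circ=t_k$.

**A counterexample.** Take $n=d$, $p=\lfloor\sqrt d\rfloor$, $I=\{1,\dots,n-1\}$, $r=d$ and $H=c_0\sqrt{\log(d\log n)}$. All hypotheses of Theorem 3 of [1] hold for large $d$. However, $t_d^\circ=O(\log d)=o(\sqrt d)$. By the central limit theorem, the level of the printed test is at least
$$\mathbf P(\chi_d^2-d>t_d^\circ)\to\tfrac12 .$$
So its risk does not tend to $0$.

**This is the only obstruction.** Put $T_d^\circ=t_d^\circ/\sqrt{2d}$. We claim that, for $d\ge16$, the printed test equals the test in (b) with $H$ replaced by $\min(H,T_d^\circ)$.

The printed test rejects whenever the latter does, because $t_k^\circ\le t_k$ and $\psi_d(t_d^\circ)$ is one of its components. For the converse, only the sizes $d/2<k<d$ need checking. Put $j=d-k$. Then $\binom dk\ge\max(d,2^j)\ge4\cdot2^{j/2}$, so
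$$t_k^\circ-t_d^\circ=\kappa\log\Bigl[\binom dk\frac{k^2}{d^2}\Bigr]\ge\frac{\kappa\log2}{2}\,j\ge j .$$
Also, $Y_m(s)\le Y_{[d]}(s)+j$ when $|m|=k$. Hence $\psi_k(t_k^\circ)\le\psi_d(t_d^\circ)$, which proves the claim.

Part (b) therefore proves Theorem 3 for the unaltered printed test whenever $T_d^\circ\ge c\sqrt{\log\log n}$ for a fixed $c>\sqrt2$.

## 6. Better thresholds from the same lemmas

Lemmas 1 and 2 allow arbitrary thresholds. A better choice removes (A2) and (A3), removes $\log d$ from the dense rate, and replaces $6.6$ by $2$.

**Corollary.** Let $n\to\infty$ with $\ell=\log\log n=o(d)$, and fix $\varepsilon>0$. There are thresholds $t_1,\dots,t_d$, depending only on $n,d,\varepsilon$, such that $\max_k\psi_k(t_k)$ is consistent against all changes with
$$\rho^2\ge(2+\varepsilon)\min\bigl\{\sqrt{d\ell},\ p\log(ed/p)+\ell\bigr\},\qquad p=\|\Delta\|_0 .$$

*Proof.* Put $\eta=\varepsilon/4$. Let $A_d=\ell$, and $A_k=k\log(ed/k)+\ell$ for $k<d$. By (2), $\binom dk\log n\le e^{A_k}$. Take thresholds of the Laurent–Massart form [12]:
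$$t_k=2\sqrt{kx_k}+2x_k,\qquad x_k=(1+\eta)A_k .$$
The inequality $1+2y+2y^2\le e^{2y}$ at $y=\sqrt{x_k/k}$ gives $J_k(t_k)\ge x_k\ge\ell$. The function $xe^{-x}$ decreases for $x\ge1$, so Lemma 1 bounds the level by
$$\sum_k5x_ke^{-\eta A_k}\le C_\eta\sum_ke^{-\eta A_k/2}=O(e^{-\eta\ell/2}).$$
The last step uses $A_k\ge k+\ell$ for $k<d$.

For the power, note that $t_d\sim2\sqrt{(1+\eta)d\ell}$. If the minimum in the statement is attained by its second term, then $p\le\sqrt{d\ell}=o(d)$. In that case $p/x_p\to0$ and $t_p\sim2(1+\eta)A_p$, uniformly in such $p$. Since $2(1+\eta)<2+\varepsilon$, Lemma 2 applies with $k=d$ or $k=p$. ∎

Liu, Gao and Samworth [2] prove that the minimax risk tends to $1$ at energy $(2-\varepsilon)\sqrt{d\ell}$, when $I=\{1,\dots,n-1\}$, the sparsity is at most $p$, and $p^2/(d\ell)\to\infty$. So the original linear statistic of [1] attains their sharp dense constant. In the sparse regime their bound is finer than the corollary, and we do not reprove it.
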